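\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\varkappa}

\begin{document}
\title[Extinction time of critical BPRE]{The extinction time of a critical branching process in random environment with general offspring laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be the extinction time of a critical branching process in an iid random environment whose associated random walk is attracted to a stable law with positivity parameter $\rho$. We find the asymptotics of $\PP(T=n)$ for general offspring laws. This proves a conjecture of Vatutin and Wachtel and extends it to all stable indices, including the case of finite variance. For non-lattice walks no moment assumption is needed: $\PP(T=n)\sim(1-\rho)\PP(T>n)/n$ if and only if $\PP(T>n)$ is regularly varying with index $\rho-1$, and we give an explicit necessary and sufficient condition for this. Under that condition, extinction is sudden exactly when the limiting stable process has negative jumps.
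\end{abstract}

\maketitle

\section{Introduction and main results}

Let $f_n(s)=\sum_{k\ge0}f_{nk}s^k$, $n\ge0$, be iid random probability generating functions, and let $Z=(Z_n,n\ge0)$ be the branching process in this environment. Given the environment, the particles of generation $n$ reproduce independently according to $f_n$. We write $\PP_z$ for the annealed law with $Z_0=z$, and $\PP:=\PP_1$. The variables $X_k:=\log f'_{k-1}(1)$ are assumed finite. Put $X:=X_1$, $S_0:=0$, $S_n:=X_1+\dots+X_n$ and
\[
T:=\min\{k\ge0:Z_k=0\},\qquad T^-:=\min\{k\ge1:S_k<0\}.
\]

Throughout the paper $X\in\mathcal D(\alpha,\beta)$. This means that, for an increasing sequence $c_n$, the variables $S_n/c_n$ converge in law to $Y_1$, where $Y$ is a strictly stable L\'evy process whose index and skewness $(\alpha,\beta)$ lie in
\[
\{0<\alpha<1,\,|\beta|<1\}\cup\{1<\alpha<2,\,|\beta|\le1\}\cup\{(1,0),(2,0)\}.
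\]
Set
\[
\rho:=\PP(Y_1>0)\in(0,1),\qquad \ka:=\alpha(1-\rho)\in(0,1].
\]
One has $\ka<1$ exactly when $Y$ has negative jumps, that is, when $\alpha<2$ and $\beta<1$.

Let $\zeta(b):=e^{-2X}\sum_{k\ge b}k^2f_{0k}$. Following work of Kozlov \cite{Koz} and of Geiger and Kersting \cite{GK}, it was shown in \cite[Theorem 1.1]{AGKV} that if
\begin{equation}\label{mom}
\EE(\log^+\zeta(b))^{\alpha+\delta}<\infty\quad\text{for some }b\ge0,\ \delta>0,
\end{equation}
then there are $\theta\in(0,\infty)$ and a slowly varying $l$ such that
\begin{equation}\label{tails}
\PP(T>n)\sim\theta\,\PP(T^->n)\sim\theta\,l(n)n^{\rho-1}.
\end{equation}

To our knowledge, the asymptotics of $\PP(T=n)$ has been found only for fractional-linear $f_n$, where explicit formulas are available. For $\EE X^2<\infty$ the relation $\PP(T=n)\sim Cn^{-3/2}$ was obtained, under further restrictions, in \cite{VD} and \cite{BDKV}. Vatutin and Wachtel \cite{VW} proved that
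\begin{equation}\label{local}
\PP(T=n)\sim\theta\,\PP(T^-=n)
\end{equation}
for geometric offspring laws when $\alpha<2$ and $|\beta|<1$. In the same range of $(\alpha,\beta)$ they showed that \eqref{mom} implies $\liminf\PP(T=n)/\PP(T^-=n)=\theta$, and they conjectured that it implies \eqref{local}.

We prove this conjecture and determine what is actually required of the offspring law. For $y\ge0$ put
\[
\Delta(y):=\log\frac{f_0'(1)\,u}{1-f_0(1-u)},\qquad\text{where }u=e^{-y-X^+}.
\]
By convexity, $\Delta(y)$ decreases to zero as $y\to\infty$. It measures the part of the mean $f_0'(1)$ that comes from families too rare to be seen in a population of size $1/u$.

\medskip
\textbf{Condition $B$:} $\ n\,\EE\min\{1,\Delta(c_n)/c_n\}\to0$ as $n\to\infty$.

\begin{theorem}\label{T1}
The following statements are equivalent:
\begin{itemize}
\item[(i)] Condition $B$ holds;
\item[(ii)] $\PP(T>n)$ is regularly varying with index $\rho-1$.
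\end{itemize}
They imply $\PP(T=n)\asymp\PP(T>n)/n$. If $X$ is non-lattice, or if $\ka<1$, they are also equivalent to
\begin{itemize}
\item[(iii)] $\PP(T=n)\sim(1-\rho)\PP(T>n)/n$.
\end{itemize}
In these two cases, for any $\theta\in(0,\infty)$, the local relation \eqref{local} holds if and only if \eqref{tails} does.
\end{theorem}

Since \eqref{mom} implies \eqref{tails}, the conjecture of \cite{VW} is contained in the case $\ka<1$.

\begin{remark}
The inequality $1-(1-u)^k\ge ku(1-\min\{1,ku\})$ gives
\begin{equation}\label{Dbound}
\min\{1,\Delta(y)\}\le2e^{-X}\sum_kkf_{0k}\min\{1,ke^{-y-X^+}\}\le2e^{-y}(b+\zeta(b)).
\end{equation}
Hence Condition $B$ holds if $n\PP(\log\zeta(b)>c_n)\to0$. It also holds if
\[
\EE\Big[e^{-X}\sum_kkf_{0k}\big(\log^+(ke^{-X^+})\big)^{\alpha+\delta}\Big]<\infty
\]
for some $\delta>0$, which allows the offspring variance to be infinite almost surely.
\end{remark}

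Under \eqref{mom} we can also treat lattice walks with $\ka=1$. Call $X$ \emph{exceptional} if it is lattice with span $h$, takes values in $a+h\mathbb Z$ with $0<a<h$, and $\EE|S_{T^-}|<\infty$. By \cite{VW07}, these are the walks for which $\PP(T^-=n)$ itself fails to behave regularly.

\begin{theorem}\label{T2}
If \eqref{mom} holds and $X$ is not exceptional, then
\[
\PP(T=n)\sim\theta\,\PP(T^-=n)\sim\theta(1-\rho)\frac{l(n)}{n^{2-\rho}}.
\]
In particular, $\PP(T=n)\sim Cn^{-3/2}$ if, in addition, $\EE X^2<\infty$.
\end{theorem}

The exception cannot simply be dropped. If $X=\pm1$ and the offspring laws are geometric, then $\PP(T^-=n)=0<\PP(T=n)$ for even $n$.

We next describe how the process dies. Let $\Lambda$ be the meander of $Y$ on $[0,1]$. For $\ka<1$ let $\tilde\Lambda$ be the process whose law has density $\Lambda_1^{-\alpha}/\EE\Lambda_1^{-\alpha}$ with respect to that of $\Lambda$.

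\begin{theorem}\label{T3}
\textup{(a)} If Condition $B$ holds and $\ka<1$, then in $D[0,1]$
\[
\mathcal L\Big(\frac{\log Z_{[(n-1)t]}}{c_n},\,0\le t\le1\,\Big|\,T=n\Big)\Longrightarrow\mathcal L(\tilde\Lambda).
\]
\textup{(b)} If Condition $B$ holds and $\ka=1$, then $\PP(Z_{n-1}>e^{\eps c_n}\,|\,T=n)\to0$ for every $\eps>0$.

\noindent\textup{(c)} If $\EE X^2<\infty$ and $\EE(\log^+\zeta(b))^2<\infty$, then
\[
\lim_{N\to\infty}\limsup_{n\to\infty}\PP(Z_{n-1}>N\,|\,T=n)=0.
\]
\end{theorem}

Part (a) is the sudden extinction found in \cite{VW} for geometric laws. For fractional-linear laws, under additional assumptions, (c) is in \cite{VW}, and \cite{BDKV} even gives a limit law for $Z_{n-1}$.

Three questions are left open: the exact asymptotics for exceptional $X$, the removal of \eqref{mom} for lattice walks with $\ka=1$, and the case of walks that satisfy only Spitzer's condition.

Our main tool is a Harnack inequality for the Markov chain $Z$. It shows that $\PP(T=n)$ is close to its own average over a window of length $\sigma n$, for small $\sigma$. We prove it by comparing $\log Z$ with $Y$ scale by scale, in the spirit of the compactness method of Avellaneda and Lin \cite{AL}. We also use inverse generating functions, a device going back to Heyde \cite{Hey} and an instance of Siegmund duality \cite{Sie}. The use of the renewal function $V$ follows \cite{Koz,GK,AGKV}. The computation of the contribution of one catastrophic generation, and the passage from it to $\tilde\Lambda$, follow \cite{VW}.

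\section{Some auxiliary results}

The letter $C$ denotes positive constants that may change from line to line. Potter's bounds and the uniform convergence theorem for regularly varying functions \cite{BGT} are used without further mention.

\subsection{Known facts on random walks}

Put $L_n:=\min_{0\le k\le n}S_k$ and $S_n^*:=\max_{k\le n}|S_k|$. The sequence $c_n$ is regularly varying with index $1/\alpha$, and $S_{[nt]}/c_n\Rightarrow Y$. Moreover,
\begin{equation}\label{Smom}
\EE(S_n^*)^p\le Cc_n^p\quad(0<p<\alpha),\qquad n\PP(X<-xc_n)\to\nu x^{-\alpha}\quad(x>0),
\end{equation}
where $\nu>0$ if $\ka<1$ and $\nu=0$ otherwise.

Let $V$ be the renewal function of the strict descending ladder heights, with $V(0)=1$ and $V=0$ on $[-\infty,0)$. It is nondecreasing, subadditive on $[0,\infty)$ and regularly varying with index $\ka$. The product $V(c_n)\PP(T^->n)$ has a finite positive limit, and for $x\ge0$
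\begin{equation}\label{V}
\EE[V(x+S_n);x+L_n\ge0]=V(x),\qquad\PP(x+L_n\ge0)\le C\frac{V(x)}{V(c_n)}.
\end{equation}
See \cite[(1.5) and Lemma 2.1]{AGKV} and \cite[Lemma 2.1]{CC}. By the renewal theorem, $V(x)=o(x)$ if and only if $\EE|S_{T^-}|=\infty$. In particular, $X$ is not exceptional if $\ka<1$.

The law of $\inf_{t\le1}Y_t$ has no atoms. As $x\downarrow0$, for some $b_0>0$,
\begin{equation}\label{meander}
\PP\big(x+\inf_{t\le1}Y_t>0\big)\sim b_0x^{\ka},\qquad
\mathcal L\big(x+Y\,\big|\,x+\inf_{t\le1}Y_t>0\big)\Rightarrow\mathcal L(\Lambda);
\end{equation}
see \cite[Proposition VIII.2]{Ber} and \cite[Theorem 1]{Ch}. The variable $\Lambda_1$ has a density which is positive on $(0,\infty)$; see \cite{DS,Don}. Finally, Theorem 8 and formula (109) of \cite{VW07} give
\begin{gather}
\PP(T^-=n)\sim(1-\rho)\PP(T^->n)/n\quad\text{if $X$ is not exceptional},\label{ladder}\\
\nu\,\EE\Lambda_1^{-\alpha}=1-\rho\quad\text{if }\ka<1.\label{ident}
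\end{gather}

\subsection{An auxiliary Markov chain}

For $y\ge0$ define $\Phi_k$ and $D_k$ by
\[
\Phi_k(y):=-\log\big(1-f_{k-1}(1-e^{-y})\big)=:y-X_k+D_k(y).
\]
The function $\Phi_k$ is continuous and strictly increasing, while $D_k$ is nonnegative and nonincreasing. The functions $\Delta_k(y):=D_k(y+X_k^+)$ are independent copies of $\Delta(y)$. Put
\[
\Sigma_n(y):=\sum_{k=1}^n\Delta_k(y),\qquad w(y):=\EE\min\{1,\Delta(y)/y\}.
\]
Then $w$ decreases to zero, and $\PP(\Sigma_n(y)\ge\eta y)\le nw(y)/\eta$ for $0<\eta\le1$. Under Condition $B$, for every $\eps>0$,
\begin{equation}\label{small}
nw(\eps c_n)\to0,\qquad\Sigma_n(\eps c_n)/c_n\to0\ \text{ in probability}.
\end{equation}

Let $U_0>0$ be independent of the environment. Set $U_k:=\Phi_k^{-1}(U_{k-1})$ if $U_{k-1}>\Phi_k(0)$, and $U_k:=-\infty$ otherwise. Then $U_n$ is a nondecreasing function of $U_0$, and
\begin{equation}\label{loss}
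U_n=U_0+S_n-\sum_{k=1}^nD_k(U_k)\le U_0+S_n\quad\text{on }\{U_n>0\}.
\end{equation}
In the opposite direction,
\begin{equation}\label{track}
U_0+L_n-\Sigma_n(y)>y\quad\Longrightarrow\quad U_n\ge U_0+S_n-\Sigma_n(y).
\end{equation}
Indeed, $v_k:=U_0+S_k-\Sigma_k(y)$ exceeds $y+X_k^+$, because $S_k-X_k^+=\min(S_{k-1},S_k)$. Hence $\Phi_k(v_k)\le v_{k-1}$, and $U_k\ge v_k$ follows by induction.

Let $M_z$ be the maximum of $z$ independent standard exponential variables, independent of everything else, with $M_0:=-\infty$. Write $\lambda(z):=\log^+z$. The tails of $M_z^+-\lambda(z)$ are exponentially small, uniformly in $z$. If $U_0=M_z$, then for $y\ge0$ the probability of $\{U_n\le y\}$ given the environment equals $(f_0\circ\dots\circ f_{n-1}(1-e^{-y}))^z$. Thus,
\begin{equation}\label{dual}
\text{given the environment, $U_n$ has the same law as $M_{Z_n}$ with $Z_0=z$.}
\end{equation}
In particular, $\PP_z(T>n)=\PP(U_n>0)$. We write $q_n(z):=\PP_z(T=n)$.

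\begin{lemma}\label{LZ}
\textup{(a)} $\PP_z(T>n)\le CV(1+\lambda(z))/V(c_n)$ for all $z\ge0$ and $n\ge1$.

\noindent If Condition $B$ holds, then also:

\textup{(b)} $\EE_z|\lambda(Z_n)-\lambda(z)|^p\le Cc_n^p$ for each $p\in(0,\alpha)$ and all $z\ge0$, $n\ge1$;

\textup{(c)} $(\lambda(Z_n)-\lambda(z))/c_n\Rightarrow Y_1$ under $\PP_z$, as $n\to\infty$ and $\lambda(z)/c_n\to\infty$;

\textup{(d)} $nq_1(z)-\nu(\lambda(z)/c_n)^{-\alpha}\to0$ uniformly in $\lambda(z)\ge\eps c_n$, for each $\eps>0$.
\end{lemma}

\begin{proof}
The case $z=0$ is trivial, so let $z\ge1$ and $U_0=M_z$. Part (a) follows from \eqref{loss}, \eqref{V} and the subadditivity of $V$.

By \eqref{dual}, it suffices to prove (b) and (c) for $U_n^+-U_0$. We have $U_n^+-U_0\le S_n^*$, and \eqref{track} with $y=t$ gives
\[
\PP(U_0-U_n^+>3t)\le\PP(S_n^*>t)+nw(t).
\]
Since $w(c_j)\le C/j$, the right-hand side is at most $C(c_n/t)^{p'}$ for $t\ge c_n$ and $p<p'<\alpha$. This proves (b). Part (c) follows from \eqref{loss}, \eqref{small} and \eqref{track} with $y=c_n$.

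For (d), relations \eqref{loss} and \eqref{track} with $n=1$ give, for $y>0$,
\begin{equation}\label{q1}
\PP(M_z+X\le0)\le q_1(z)\le\PP\big(M_z+\min(X,0)\le2y\big)+w(y).
\end{equation}
Let $\lambda(z)/c_n\to x\in(0,\infty)$, take $y=\eta c_n$, and then let $\eta\downarrow0$. By \eqref{Smom} and \eqref{small}, $nq_1(z)\to\nu x^{-\alpha}$. The convergence is uniform because $q_1$ is nonincreasing on $z\ge1$.
\end{proof}

\subsection{The survival probability}

Take $U_0=M_1$ and set
\[
\ell_n:=\EE V(U_n),\qquad g_n:=V(c_n)\PP(T>n).
\]
Statement (ii) of Theorem \ref{T1} says that $g_n$ is slowly varying. For $m<n$ put
\[
R:=U_m+S_n-S_m,\qquad\Omega:=\{U_m+S_k-S_m\ge0\text{ for }m\le k\le n\}.
\]
Then $U_n\le R$ and $\{U_n>0\}\subset\Omega$. By \eqref{V},
\begin{gather}
\ell_m-\ell_n=\EE[V(R)-V(U_n);\Omega]\ge0,\label{l1}\\
\PP(U_n>0)\le\PP(\Omega)\le C\ell_m/V(c_{n-m}).\label{l2}
\end{gather}
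These two relations hold, with the same $C$, for any law of $U_0$ with $\EE V(U_0)<\infty$.

\begin{lemma}\label{Lslow}
The sequence $g_n$ is slowly varying if and only if $\ell_n$ is. In this case $g_n\sim b_0\ell_n$ and
\begin{equation}\label{flt}
\mathcal L\big(\lambda(Z_{[nt]})/c_n,\,0\le t\le1\,\big|\,T>n\big)\Rightarrow\mathcal L(\Lambda).
\end{equation}
\end{lemma}

\begin{proof}
Suppose that one of the two sequences is slowly varying, and call it $s_n$. By \eqref{l2}, $g_n\le C\ell_{[n/2]}$. So $g_n\le Cs_n$ and $s_n\le C\ell_n$ in both cases.

\emph{Step 1: a moment bound.} Fix $p\in(\ka,\alpha)$ and put
\[
Q_n:=U_0+\max\{|S_k|:k\le n,\ U_k>0\}.
\]
Then $U_n\le Q_n$ and
\[
Q_{2n}\le Q_n+1\{U_n>0\}\max_{n\le k\le2n}|S_k-S_n|.
\]
The $p$th moment of the last term is at most $Cc_n^ps_n/V(c_n)$, a regularly varying sequence of positive index. We sum over dyadic $n$, using Minkowski's inequality if $p\ge1$ and subadditivity of $x^p$ otherwise. This gives
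\begin{equation}\label{Q}
\EE Q_n^p\le Cc_n^ps_n/V(c_n).
\end{equation}
Consequently, $\EE[V(U_n);U_n>c_n/\eps]\le C\eps^{(p-\ka)/2}s_n$ for $\eps\in(0,1]$. Also $\EE[V(U_n);U_n\le\eps c_n]\le V(\eps c_n)\PP(T>n)$. Hence $\ell_n\asymp s_n$ and
\begin{equation}\label{ui}
\lim_{\eps\downarrow0}\limsup_{n\to\infty}\ell_n^{-1}\EE\big[V(U_n);U_n/c_n\notin[\eps,1/\eps]\big]=0.
\end{equation}

\emph{Step 2: the event $\Omega$.} Take $m=[n/K]$, and let first $n\to\infty$ and then $K\to\infty$. If $U_m/c_m\in[\eps,1/\eps]$, then $x=U_m/c_{n-m}$ lies in a compact subset of $(0,\infty)$ that shrinks to $0$ as $K\to\infty$. Moreover, $x^\ka\sim V(U_m)/V(c_{n-m})$. For such $U_m$ we apply the invariance principle and \eqref{meander} to the walk on $[m,n]$. The other values of $U_m$ are negligible as $\eps\downarrow0$, by \eqref{V} and \eqref{ui}. In the double limit we obtain
\begin{equation}\label{Om}
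V(c_n)\PP(\Omega)/\ell_m\to b_0,
\end{equation}
and, given $\Omega$, the rescaled path $U_m+S_k-S_m$, $m\le k\le n$, converges to $\Lambda$. By \eqref{Q} and \eqref{Om}, for $\eta>0$,
\[
\PP(Q_m>\eta c_n\,|\,\Omega)\le C\eta^{-p}(c_m/c_n)^pV(c_n)/V(c_m)\to0.
\]
Thus, given $\Omega$, we have $S_{[nt]}/c_n\Rightarrow\Lambda$ and $(R-S_n)/c_n\to0$ in probability.

\emph{Step 3: conclusion.} Let $n$ run through a sequence along which
\begin{equation}\label{noloss}
\ell_{[n/K]}\sim\ell_n\quad\text{for every }K\ge2.
\end{equation}
By \eqref{l1} and \eqref{Om}, $\EE[V(R)-V(U_n)\,|\,\Omega]=o(V(c_n))$. Now $R/c_n\Rightarrow\Lambda_1>0$, and $V$ has positive index. It follows that $(R-U_n)/c_n\to0$ in probability given $\Omega$, and in particular that $\PP(U_n>0\,|\,\Omega)\to1$. So along this sequence $g_n\sim b_0\ell_n$ and, given $U_n>0$,
\begin{equation}\label{cond}
S_{[nt]}/c_n\Rightarrow\Lambda,\qquad(S_n-U_n)/c_n\to0\ \text{ in probability}.
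\end{equation}

If $\ell_n$ is slowly varying, then \eqref{noloss} holds along all integers, and $g_n\sim b_0\ell_n$.

Suppose instead that $g_n$ is slowly varying. Then \eqref{l2} and \eqref{Om} with $n=Km$ give $\liminf\ell_m/g_m\ge1/b_0$. Choose a sequence along which $\ell_n/g_n$ tends to its upper limit $\Gamma<\infty$. Along it,
\[
\ell_n\le\ell_{[n/K]}\le(\Gamma+o(1))g_{[n/K]}\sim\Gamma g_n\sim\ell_n.
\]
So \eqref{noloss} holds along this sequence, and $\Gamma=1/b_0$. Thus $g_n\sim b_0\ell_n$ again, and \eqref{cond} holds along all integers.

Finally, let $W_k:=Z_ke^{-S_k}$. By \eqref{dual} and \eqref{cond}, given $T>n$ we have $S_{[nt]}/c_n\Rightarrow\Lambda$ and $c_n^{-1}\log W_n\to0$ in probability. Since $W$ is a nonnegative martingale, each of the events
\[
\big\{\max_{k\le n}W_k>e^{\eta c_n}\big\},\qquad\big\{\min_{k\le n}W_k<e^{-2\eta c_n},\ W_n>e^{-\eta c_n}\big\}
\]
has probability at most $e^{-\eta c_n}=o(\PP(T>n))$. This proves \eqref{flt}.
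\end{proof}

\begin{lemma}\label{LB}
The sequence $\ell_n$ is slowly varying if and only if Condition $B$ holds.
\end{lemma}

\begin{proof}
\emph{Sufficiency.} Assume Condition $B$. We claim that for every $\eps>0$
\begin{equation}\label{harm}
\EE[V(U_n)\,|\,U_0=x]/V(x)\to1\quad\text{uniformly in }x\ge\eps c_n.
\end{equation}
By \eqref{Smom}, the variables $V(x+S_n)/V(x)$ are uniformly integrable. On $\{x+L_n>2\eta c_n\}$, the ratio $(V(x+S_n)-V(U_n))/V(x)$ tends to zero in probability, by \eqref{small} and \eqref{track} with $y=\eta c_n$. The probability of $\{0\le x+L_n\le2\eta c_n\}$ is uniformly small when $\eta$ is small and $n$ is large. So \eqref{harm} follows from \eqref{V}.

By \eqref{harm} and \eqref{l2}, for any law of $U_0$ with $\EE V(U_0)<\infty$,
\[
\ell_{2n}\ge(1-o(1))\big(\ell_n-V(\eps c_n)\PP(U_n>0)\big)\ge\ell_n-(C\eps^\ka+o(1))\ell_{[n/2]}.
\]
Hence there are $\eps_i\downarrow0$, not depending on the law of $U_0$, such that the ratios $r_i:=\ell_{2^{i+1}}/\ell_{2^i}$ satisfy $r_i\ge1-\eps_i/r_{i-1}$. If $r_{i-1}\ge\sqrt{\eps_i}$ for some $i$ with $\eps_i\le1/4$, then $r_j\ge1-\sqrt{\eps_j}$ for all $j\ge i$ by induction. So either $r_i\to1$ or $r_i\to0$.

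For $U_0=x:=c_{2^i}$ with $i$ large, \eqref{harm} gives $r_{i-1}\ge1/2$. The corresponding sequence $\ell^{(x)}_n$ is therefore slowly varying. For $U_0=M_1$, monotonicity gives $\ell_n\ge e^{-x}\ell_n^{(x)}$, which rules out $r_i\to0$. Hence the monotone sequence $\ell_n$ is slowly varying.

\emph{Necessity.} Let $\ell_n$ be slowly varying. For $j\le n$ put
\[
\Gamma_j:=\sum_{k=1}^j\Delta_k(c_n)\,1\{\min(S_{k-1},S_k)\le L_j+c_n/2\}.
\]
Start the chain at a point $x$ of the interval $J:=-L_j+[c_n/4,c_n/2]$. Then $x+L_j\ge0$, and $U_k\le x+S_k\le c_n+X_k^+$ for every $k$ counted in $\Gamma_j$. By \eqref{loss}, $U_j\le x+S_j-\Gamma_j$.

Fix $K$ and $\eta>0$. There is $\eps=\eps(K,\eta)>0$ such that, for large $n$, on the event $\{\Gamma_j>\eta c_n,\ S_j^*\le Kc_n\}$ we have
\[
V(x+S_j)-V(U_j)\ge\eps V(c_n)\quad\text{for all }x\in J.
\]
On the same event, by \eqref{cond} and the positivity of the density of $\Lambda_1$, the law of $U_n$ (with $U_0=M_1$) gives $J$ mass at least $\eps\ell_n/V(c_n)$, after decreasing $\eps$ if necessary. The variable $U_n$ is independent of the next $j$ environments. So \eqref{l1}, applied to the times $n$ and $n+j$, yields
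\[
\eps^2\,\PP(\Gamma_j>\eta c_n,\ S_j^*\le Kc_n)\le(\ell_n-\ell_{2n})/\ell_n\to0.
\]
Therefore $\Gamma_j/c_n\to0$ in probability, uniformly in $j\le n$.

It remains to remove the indicators. Let $a_k:=\min\{1,\Delta_k(c_n)/c_n\}$, so that $\EE a_k=w:=w(c_n)\to0$. Fix $\sigma\in(0,1)$ such that $\PP(S^*_{[\sigma n]}>c_n/4)\le1/8$ for large $n$, and take $j:=[\min\{\sigma n,1/(4w)\}]$. For $k\le j$ let $G_k$ be the event that
\[
\sum_{i\le j,\,i\ne k}a_i\le1,\qquad S^*_{k-1}\le c_n/4,\qquad\max_{k\le i\le j}|S_i-S_k|\le c_n/4.
\]
It is independent of $a_k$ and has probability at least $1/2$. On $G_k$, the index $k$ is counted in $\Gamma_j$ and $\sum_{i\le j}a_i\le2$. Hence
\[
jw/2\le\EE\sum_{k\le j}a_k1_{G_k}\le\EE\min\{2,\Gamma_j/c_n\}\to0.
\]
This forces $j=[\sigma n]$ for large $n$, and so $nw(c_n)\to0$.
\end{proof}

\subsection{A Harnack inequality}

In this subsection Condition $B$ is in force. Write $\cP^n\psi(z):=\EE_z\psi(Z_n)$, and let $\|\cdot\|$ be the supremum norm. Let $\cH$ be the class of bounded functions $\psi\ge0$ on $\{0,1,\dots\}$ such that $\psi(0)=0$ and $\psi(z)/z$ is nonincreasing for $z\ge1$.

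This class is preserved by $\cP$. Indeed, let $\xi_1,\xi_2,\dots$ be the offspring numbers of the initial particles. By exchangeability,
\[
\frac{\cP\psi(z)}z=\EE\Big[\xi_1\frac{\psi(\xi_1+\dots+\xi_z)}{\xi_1+\dots+\xi_z};\,\xi_1\ge1\Big],
\]
which is nonincreasing in $z$. Thus
\begin{equation}\label{mono}
\cP^n\psi(z)\le(z/z')\,\cP^n\psi(z')\quad\text{for }\psi\in\cH,\ 1\le z'\le z.
\end{equation}

If $X$ is non-lattice, let $H$ be any number greater than $1$. If $X$ is lattice with span $h$, let $H:=e^{3h}$. Put $\gamma:=\ka/4$ and $d(z,z'):=1+|\lambda(z)-\lambda(z')|$.

\begin{lemma}\label{LH}
For every $\delta>0$ there is $C_\delta$ such that, for all $n\ge1$, $z,z'\ge0$ and $\psi\in\cH$ with $\|\psi\|\le1$,
\begin{equation}\label{harnack}
\cP^n\psi(z)\le H\,\cP^n\psi(z')+\delta+C_\delta\big(d(z,z')/c_n\big)^\gamma.
\end{equation}
\end{lemma}

\begin{proof}
Write $d=d(z,z')$, and let $Z$ and $Z'$ be copies of the process started at $z$ and $z'$. Put $\omega:=\inf_{n\ge2}(c_{[n/2]}/c_n)^\gamma>0$.

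\emph{Step 1: large distances.} We claim that there are constants $K_1,K_2,d_0$ with the following property. If $d\ge d_0$, $\lambda(z)\ge K_2d$ and $m:=\min\{k\ge1:c_k\ge K_1d\}$, then $Z_m$ and $Z'_m$ can be coupled so that
\begin{equation}\label{contr}
\EE\,d(Z_m,Z'_m)^\gamma\le\omega d^\gamma.
\end{equation}
Let $\xi:=(\lambda(Z_m)-\lambda(z'))/c_m$ and $\xi':=(\lambda(Z'_m)-\lambda(z'))/c_m$. If $d_0$ and $K_2$ are large, depending on $K_1$, then $c_m\le2K_1d$. By Lemma \ref{LZ}(c), the laws of $\xi$ and $\xi'$ are then as close as we wish to those of $Y_1+r$ and $Y_1$, where $r=(\lambda(z)-\lambda(z'))/c_m$ and $|r|\le1/K_1$.

The density of $Y_1$ has an integrable derivative, so the last two laws are within total variation distance $C/K_1$. Partition $\mathbb R$ into intervals of length $K_1^{-2}$, and couple optimally the intervals containing $\xi$ and $\xi'$. We get $\PP(|\xi-\xi'|>K_1^{-2})\le C/K_1$. By Lemma \ref{LZ}(b), $\EE|\xi-\xi'|^{2\gamma}\le C$. Since $2\gamma\le1/2$, the Cauchy--Schwarz inequality gives
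\[
\EE|\xi-\xi'|^\gamma\le K_1^{-2\gamma}+CK_1^{-1/2}\le CK_1^{-2\gamma}.
\]
So the left-hand side of \eqref{contr} is at most $1+CK_1^{-\gamma}d^\gamma$, where $C$ does not depend on $K_1$. Choosing first $K_1$, and then $d_0$ and $K_2$, proves the claim.

\emph{Step 2: bounded distances.} We show that there is $n_0\ge1$ such that
\begin{equation}\label{base}
\cP^n\psi(z)\le H\,\cP^n\psi(z')+\delta\quad\text{for }d\le d_0,\ n\ge n_0.
\end{equation}
By the local limit theorems of Stone and Gnedenko, there is $m$ such that, for every $|r|\le d_0$, two copies of $S_m$ can be coupled with
\[
\PP\big(r+S_m-S'_m\in[\tfrac13\log H,\tfrac23\log H]\big)\ge1-\delta/2.
\]
In the non-lattice case, place $S_m+r-\frac12\log H$ and $S'_m$ in the same cell of a partition of mesh $\frac16\log H$. In the lattice case, make $S_m-S'_m$ equal to a suitable multiple of $h$.

Take $r=\lambda(z)-\lambda(z')$. By the law of large numbers, $Z_me^{-S_m}/z\to1$ in probability as $z\to\infty$. So there is $z_0$ such that, for $z\ge z_0$, we have $1\le Z'_m\le Z_m\le HZ'_m$ with probability at least $1-\delta$. Applying \eqref{mono} to $\cP^{n-m}\psi$ gives \eqref{base} for $z\ge z_0$. For $z<z_0$ we have $\cP^n\psi(z)\le\PP_z(T>n)\le\delta$ when $n$ is large.

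\emph{Step 3: induction on $n$.} Let $\eps_0:=\omega^{1/\gamma}/K_1$. Choose $C_\delta$ so large that the last term in \eqref{harnack} is at least $1$ whenever $n\le n_0$ or $d\ge\eps_0c_n$. In these cases there is nothing to prove, so let $n>n_0$ and $d<\eps_0c_n$.

If $d\le d_0$, use \eqref{base}. If $\lambda(z)<K_2d$, then Lemma \ref{LZ}(a) gives $\cP^n\psi(z)\le C(d/c_n)^\gamma$, which suffices if $C_\delta\ge C$. Otherwise Step 1 applies, and $m\le n/2$ by the choice of $\eps_0$. Apply \eqref{harnack} at time $n-m$ to the pair $(Z_m,Z'_m)$ and take expectations. By \eqref{contr},
\[
\cP^n\psi(z)\le H\,\cP^n\psi(z')+\delta+C_\delta\,\omega\,(d/c_{n-m})^\gamma.
\]
Since $\omega c_{n-m}^{-\gamma}\le c_n^{-\gamma}$, this completes the induction.
\end{proof}

From now on we write $\pi_n:=\PP(T>n)/n$.

\begin{corollary}\label{CH}
\textup{(a)} For all $\psi\in\cH$ and $n\ge1$,
\[
\|\cP^n\psi\|\le\frac Cn\Big\|\sum_{k\ge0}\cP^k\psi\Big\|.
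\]
In particular, $\|q_n\|\le C/n$.

\textup{(b)} For every $\delta>0$ there is $\sigma_0>0$ such that, for all large $n$, all $N,N'\in[n,(1+\sigma_0)n]$ and all $\psi\in\cH$ with $\psi\le q_1$,
\begin{equation}\label{key}
\EE\psi(Z_{N-1})\le H\,\EE\psi(Z_{N'-1})+\delta\pi_n.
\end{equation}
\end{corollary}

\begin{proof}
Apply Lemma \ref{LH} to the pair $(Z_i,Z'_j)$, where $Z$ and $Z'$ are independent and both start at $z$. By Lemma \ref{LZ}(b), $\EE\,d(Z_i,Z'_j)^\gamma\le1+Cc_{[\sigma n]}^\gamma$ for $i,j\le\sigma n$. Hence, for every $\delta>0$ there are $\sigma>0$ and $n_0$ such that
\begin{equation}\label{time}
\cP^{n+i}\psi(z)\le H\,\cP^{n+j}\psi(z)+\delta\|\psi\|
\end{equation}
for all $\psi\in\cH$, $z\ge0$, $n\ge n_0$ and $0\le i,j\le\sigma n$.

(a) Let $G:=\|\sum_k\cP^k\psi\|$. Use \eqref{time} for the function $\cP^n\psi$, with $\delta=1/4$ and $i=0$, and average over $j$. This gives
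\[
\|\cP^{2n}\psi\|\le\frac{HG}{\sigma n}+\frac14\|\cP^n\psi\|,\qquad n\ge n_0.
\]
The sequence $\|\cP^n\psi\|$ is nonincreasing and bounded by $G$, so iteration gives the claim. For the last assertion, note that $q_1\in\cH$, $q_n=\cP^{n-1}q_1$ and $\sum_nq_n\le1$.

(b) Let $m:=[n/3]$ and $r:=n-1-2m$. Then $\|\cP^r\psi\|\le\|q_{r+1}\|\le C/n$. Use \eqref{time} with $m$ in place of $n$, for the function $\cP^r\psi$, with $i=N-n$ and $j=N'-n$, at the point $Z_m$. Take expectations over $\{Z_m>0\}$. By Lemmas \ref{Lslow} and \ref{LB}, $\PP(T>m)\le C\PP(T>n)$. This gives \eqref{key} with $C\delta$ in place of $\delta$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Lemmas \ref{Lslow} and \ref{LB} show that (i) and (ii) are equivalent. If (iii) holds, then
\[
\frac{\PP(T>n-1)}{\PP(T>n)}=1+\frac{1-\rho+o(1)}n,
\]
which implies (ii).

Now assume (i) and (ii). By regular variation, the average of $\PP(T=N)$ over $n<N\le(1+\sigma)n$ is equivalent to
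\[
\frac{1-(1+\sigma)^{\rho-1}}{\sigma}\,\pi_n.
\]
Take $\psi=q_1$ in \eqref{key}, so that $\EE\psi(Z_{N-1})=\PP(T=N)$. Set one of $N,N'$ equal to $n$ and average over the other. Letting $\sigma\downarrow0$ and then $\delta\downarrow0$, we obtain
\begin{equation}\label{two}
\frac{1-\rho}H\le\liminf_{n\to\infty}\frac{\PP(T=n)}{\pi_n}\le\limsup_{n\to\infty}\frac{\PP(T=n)}{\pi_n}\le H(1-\rho).
\end{equation}
Thus $\PP(T=n)\asymp\pi_n$. If $X$ is non-lattice, we let $H\downarrow1$ and get (iii).

Next let $\ka<1$, with $X$ lattice or not. Put
\[
\chi(\eps):=\nu\EE[\Lambda_1^{-\alpha};\Lambda_1\le\eps],
\]
so that $\chi(\eps)\to0$ as $\eps\downarrow0$. By Lemma \ref{LZ}(d), \eqref{flt} and \eqref{ident},
\begin{equation}\label{big}
\begin{split}
\PP(T=n,\,Z_{n-1}>e^{\eps c_n})&=\EE[q_1(Z_{n-1});Z_{n-1}>e^{\eps c_n}]\\
&=(1-\rho-\chi(\eps)+o(1))\pi_n.
\end{split}
\end{equation}
The function $\psi(z):=q_1(z)1\{z\le e^{\eps c_n}\}$ belongs to $\cH$. For $N\ge n$ we have $c_N\ge c_n$, so \eqref{big} gives
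\[
\EE\psi(Z_{N-1})\le\PP(T=N)-(1-\rho-\chi(\eps)+o(1))\pi_N.
\]
By (ii), the sums of $\PP(T=N)$ and of $(1-\rho)\pi_N$ over $n<N\le(1+\sigma)n$ are asymptotically equivalent. Hence the average of $\EE\psi(Z_{N-1})$ over this window is at most $(\chi(\eps)+o(1))\pi_n$. Since $\delta$ in \eqref{key} is arbitrary, we conclude that
\begin{equation}\label{rest}
\limsup_{n\to\infty}\pi_n^{-1}\,\PP(T=n,\,Z_{n-1}\le e^{\eps c_n})\le H\chi(\eps).
\end{equation}
Adding \eqref{big} and \eqref{rest} and letting $\eps\downarrow0$ proves (iii).

In both cases $X$ is not exceptional. If \eqref{tails} holds, then so do (ii) and (iii), and \eqref{ladder} gives \eqref{local}. Conversely, \eqref{local} gives \eqref{tails} by summation. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\textit{Proof of Theorem \ref{T2}.} By \eqref{mom}, both \eqref{tails} and Condition $B$ hold. In view of Theorem \ref{T1}, we may assume that $X$ has span $h$ and values in $a+h\mathbb Z$, where either $a=0$ or $V(x)=o(x)$.

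Let $r:=n-[n/2]$. We shall prove that for all $\eps,\delta\in(0,1)$ there is $\sigma>0$ such that, for large $n$,
\begin{equation}\label{goal}
|q_{r+j}(z)-q_r(z)|\le C\delta/n\quad\text{for }0\le j\le\sigma n,\ \ \eps c_n\le\lambda(z)\le c_n/\eps,
\end{equation}
where $C$ does not depend on $\eps$ and $\delta$. This suffices. Indeed, by the Markov property at time $[n/2]$, \eqref{flt} and Corollary \ref{CH}(a), the ratio $|\PP(T=n+j)-\PP(T=n)|/\pi_n$ is then arbitrarily small for $j\le\sigma n$ with $\sigma$ small. Averaging over $j$ gives \eqref{two} with $H=1$, and \eqref{tails} and \eqref{ladder} finish the proof.

We need two preliminary estimates. First, with $F_t:=f_0\circ\dots\circ f_{t-1}(0)$ and $F_0:=0$, the function
\[
\varphi(z):=\frac{q_t(z)}z=\EE\int_{F_{t-1}}^{F_t}s^{z-1}ds
\]
is nonincreasing and convex. So, for $2\le z'\le z''$,
\[
0\le\varphi(z')-\varphi(z'')\le2(z''-z')\varphi([z'/2])/z'.
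\]
Put $\bar q_t(x):=q_t([e^x])$. Together with $\|q_t\|\le C/t$, the last inequality gives
\begin{equation}\label{lip}
|\bar q_t(x')-\bar q_t(x)|\le\frac Ct\,(x'-x+e^{-x}),\qquad1\le x\le x'.
\end{equation}

Second, let $\zeta_k$ be the analogue of $\zeta(b)$ for $f_{k-1}$. Given the environment, $Z_me^{-S_m}/z$ has mean $1$ and variance at most
\[
z^{-1}\sum_{k\le m}\big(be^{-S_k}+\zeta_ke^{-S_{k-1}}\big).
\]
By \eqref{mom}, $c_n^{-1}\max_{k\le n}\log^+\zeta_k\to0$ in probability. Hence $\lambda(Z_m)-\lambda(z)-S_m\to0$ in probability on $\{S_m^*\le\eps c_n/2\}$, uniformly in $m\le n$ and $\lambda(z)\ge\eps c_n$.

Now fix $\tau\in(0,1/12)$ such that $\PP(S^*_{[3\tau n]}>\eps c_n/2)\le\delta$ for large $n$. Let $x:=\lambda(z)$ and $\tau n\le m\le2\tau n$. The two estimates show that, for $0\le j\le\tau n$,
\[
q_{r+j}(z)=\EE\,\bar q_{r-m}(x+S_{m+j})+O(\delta/n).
\]
Choose $s\in[0,h)$ congruent to $aj$ modulo $h$. By Gnedenko's theorem, the laws of $S_{m+j}$ and $S_m+s$ are within total variation distance $\delta$, provided that $j\le\sigma n$, $\sigma$ is small and $n$ is large. Thus
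\[
q_{r+j}(z)-q_r(z)=\EE\big[\bar q_{r-m}(x+S_m+s)-\bar q_{r-m}(x+S_m)\big]+O(\delta/n).
\]
If $a=0$, then $s=0$ and \eqref{goal} is proved.

Suppose that $V(x)=o(x)$. Put $z_i:=[e^{i\delta}]$ and $I:=[2c_n/(\eps\delta)]$. On $\{|S_m|\le\eps c_n/2\}$, round both arguments down to the grid $\delta\mathbb Z$. By \eqref{lip} this costs $O(\delta/n)$. A given grid point lies in $(x+S_m,x+S_m+s]$ for at most one value of $S_m$, and this value has probability at most $C/c_m$. Therefore
\[
|q_{r+j}(z)-q_r(z)|\le\frac{C\delta}n+\frac C{c_m}\sum_{0\le i<I}|q_{r-m}(z_{i+1})-q_{r-m}(z_i)|.
\]
The left-hand side does not depend on $m$. Averaging over $m$, we see that \eqref{goal} will follow from
\begin{equation}\label{var}
\sum_{0\le i<I}\sum_{t\ge1}|q_t(z_{i+1})-q_t(z_i)|=o(c_n).
\end{equation}

Consider infinitely many ancestors in one environment, and let $T_i$ be the extinction time of the progeny of the first $z_i$ of them. The inner sum in \eqref{var} is at most $2\PP(T_i<T_{i+1})$. By the Markov property at time $T_i$, for every $N$,
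\[
\PP(T_{i+1}>N)-\PP(T_i>N)\ge\PP(T_i<T_{i+1},\,T_i\le N)\,\PP(T>N).
\]
Sum over $i$, divide by $\PP(T>N)$, and let $N\to\infty$. By Lemma \ref{LZ}(a) and \eqref{tails},
\[
\sum_{0\le i<I}\PP(T_i<T_{i+1})\le CV(1+\lambda(z_I))=o(c_n).
\]
This proves \eqref{var}. \qed

\medskip
\textit{Proof of Theorem \ref{T3}.} (a) Let $\phi$ be a bounded continuous function on $D[0,1]$, and let $Z^{(n)}_t:=\lambda(Z_{[(n-1)t]})/c_n$. By the Markov property, Lemma \ref{LZ}(d) and \eqref{flt},
\[
\pi_n^{-1}\EE\big[\phi(Z^{(n)});T=n,\,Z_{n-1}>e^{\eps c_n}\big]\to\nu\,\EE\big[\phi(\Lambda)\Lambda_1^{-\alpha};\Lambda_1>\eps\big].
\]
The contribution of $\{Z_{n-1}\le e^{\eps c_n}\}$ is controlled by \eqref{rest}. Let $\eps\downarrow0$, and use Theorem \ref{T1}(iii) and \eqref{ident}.

(b) Here $\nu=0$, so Lemma \ref{LZ}(d) gives $\PP(T=n,\,Z_{n-1}>e^{\eps c_n})=o(\pi_n)$. The claim follows from \eqref{two}.

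(c) Here $c_n\sim C\sqrt n$. By \eqref{Dbound}, for $y\ge1$,
\[
w(y)\le\PP(\zeta(b)>e^{y/2})+Ce^{-y/2}.
\]
Hence $\sum_i4^iw(2^i)<\infty$, and Condition $B$ holds. Taking $z=[e^{4y}]$ in \eqref{q1} and using $\EE X^2<\infty$, we get
\[
\sum_{i\ge0}4^iq_1\big([e^{2^i}]\big)<\infty.
\]
For $y\ge1$ let $\psi(z):=1\{1\le z\le e^y\}$, which belongs to $\cH$. By Lemma \ref{LZ}(a), from any state $z\le e^y$ the process dies within $Cy^2$ steps with probability at least $1/2$. So $\|\sum_k\cP^k\psi\|\le Cy^2$. Corollary \ref{CH}(a) and the Markov property at time $[n/2]$ now give, for $n\ge3$,
\[
\PP(1\le Z_{n-1}\le e^y)\le Cy^2\pi_n.
\]
Consequently,
\[
\PP\big(T=n,\,Z_{n-1}>e^{2^j}\big)\le C\pi_n\sum_{i\ge j}4^iq_1\big([e^{2^i}]\big).
\]
In view of \eqref{two}, letting $j\to\infty$ completes the proof. \qed

\end{document}
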